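\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}

\newcommand{\myparagraph}[1]{{\medskip\noindent\textbf{#1}}}
\newcommand{\myitparagraph}[1]{{\medskip\noindent\textit{#1}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\SumTree}{\textnormal{\textsc{TreeMCut}}_{\Sigma}}
\newcommand{\MaxTree}{\textnormal{\textsc{ConTreeMCut}}_{\max}}
\newcommand{\MaxGraph}{\textnormal{\textsc{FreeMCut}}_{\max}}
\newcommand{\SubIS}{\textnormal{\textsc{SubmodIS}}}
\newcommand{\VC}{\textnormal{\textsc{VertexCover}}}

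\title{Induced Matchings Determine the Complexity\\ of Multicuts in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multicut splits an edge-weighted graph into components so that no component contains an edge of a given
\emph{conflict graph} $\C$. Atalig, Chrobak, Kolman, Mathieu and Tiwary asked for a parameter of $\C$ alone
that accounts for the tractable cases of this problem on trees, and they gave a sufficient condition.
We give a complete characterization in terms of $\nu$, the size of a largest induced matching of $\C$.

Our main algorithmic result is a randomized $(1+\epsilon)$-approximation whose running time is
$2^{O(\nu\log^2(2/\epsilon))}$ times a fixed polynomial. It applies to the min-sum and connected min-max problems
in weighted trees, and to the min-max multicut problem in arbitrary graphs. It follows from a more general theorem:
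the same ratio and running time are achievable for minimizing any non-negative submodular function over the
independent sets of $\C$.

We then show that the dependence on $\nu$ is optimal. For submodular functions this holds unconditionally and
for every single graph $\C$. For the three multicut problems, assuming non-uniform Gap-ETH, an arbitrary class of conflict
graphs admits a randomized polynomial-time approximation scheme if and only if its induced matchings have
logarithmic size. For a hereditary class, the problems are solvable exactly in polynomial time if $\nu$ is bounded,
and are as hard to approximate as vertex cover otherwise.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec: introduction}

An instance of the \emph{multicut problem} consists of an edge-weighted graph $G=(V,E,\omega)$ and a
\emph{conflict graph} $\C=(\Gamma,\F)$ on a set of \emph{terminals} $\Gamma\subseteq V$.
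The task is to partition $V$ into connected \emph{components}, none of which contains two terminals adjacent in $\C$,
while keeping the boundaries of the components light. We are mainly interested in the case when $G$ is a tree,
and in how the difficulty of the problem depends on $\C$.

\myitparagraph{Min-sum cost.}
In $\SumTree$, the graph is a tree and we minimize the total weight of the cut edges.
Garg, Vazirani and Yannakakis~\cite{GVY} gave a $2$-approximation and showed that the problem contains $\VC$.
Polynomial-time algorithms were found for several kinds of conflict graphs, one at a time:
cliques~\cite{ChopraRao}, complete multipartite graphs~\cite{HasanMotwani}, and unions of a constant number of
cliques~\cite{LiuZhang,Kanj}.

\myitparagraph{Min-max cost.}
In $\MaxTree$, the graph is a tree, every component must contain a terminal, and we minimize the largest boundary
weight of a component~\cite{SvitkinaTardos,KolmanTiwary}. Atalig et al.~\cite{ACKMT} gave a $(2+\epsilon)$-approximation.
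If $G$ is an arbitrary graph and components need not contain terminals, we obtain the min-max multicut problem of
Ahmadi, Khuller and Saha~\cite{AKS}, denoted here by $\MaxGraph$.
For this problem the ratio $2+\epsilon$ follows from the work of Kalhan, Makarychev and Zhou~\cite{KMZ}.

\medskip
Atalig et al.~\cite{ACKMT} asked whether one parameter, depending only on $\C$, can explain the easy cases of both
problems on trees. They introduced \emph{split complexity}, and gave algorithms that are efficient when $\C$ comes with
a representation of polynomial split complexity. This leaves open where the boundary between easy and hard conflict
graphs lies.

\myparagraph{Our results.}
We determine this boundary. An \emph{induced matching} is a set of disjoint edges whose endpoints span no other edge.
Let $\im(\C)$ be the largest size of an induced matching in $\C$, and let $N$ be the size of the input.

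\begin{theorem}\label{thm: multicut}
Given an integer $\nu\ge\max\{1,\im(\C)\}$ and $\epsilon\in(0,1]$, each of $\SumTree$, $\MaxTree$ and $\MaxGraph$
can be approximated with ratio $1+\epsilon$, with probability at least $2/3$, in time
$2^{O(\nu\log^2(2/\epsilon))}\,N^{O(1)}$.
\end{theorem}

The algorithm needs only the number $\nu$, and no representation of $\C$. Split complexity is always at least
$2^{\im(\C)}$, and it can be exponential in $|\Gamma|$ when $\im(\C)=1$ (Observation~\ref{obs: split}).
The scheme runs in polynomial time whenever $\im(\C)=O(\log|\Gamma|)$. By a first-moment calculation, this
includes almost all graphs.

Since the exponent is linear in $\nu$, Theorem~\ref{thm: multicut} is tight for \emph{every} class of conflict graphs,
with no closure assumptions.

\begin{theorem}\label{thm: classification}
Let $\HH$ be a class of graphs. Consider any of the three problems above, restricted to conflict graphs from $\HH$.
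\begin{description}
\item{(a)} If $\im(\C)=O(\log|\Gamma|)$ for $\C\in\HH$, the problem has a randomized polynomial-time approximation
scheme. Otherwise it has none, assuming non-uniform Gap-ETH.
\item{(b)} Suppose that $\HH$ is closed under induced subgraphs. If $\im$ is bounded on $\HH$, the problem can be solved
exactly in polynomial time. Otherwise it is NP-hard, and at least as hard to approximate as $\VC$.
\end{description}
\end{theorem}

The form of Gap-ETH that we use is stated in Section~\ref{sec: lower bounds}.
Part~(b) is the easier part, as it only combines known tools.

Both Theorem~\ref{thm: multicut} and the positive side of part~(a) rest on a result that does not mention cuts.
In the problem $\SubIS$ we are given a graph $\C=(\Gamma,\F)$ and a value oracle for a non-negative submodular function $f$ on
$2^\Gamma$, not necessarily monotone, and we minimize $f$ over the independent sets of $\C$.
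After taking complements, this is the \emph{submodular vertex cover} problem, for which $2$ is the best ratio
achievable with polynomially many queries~\cite{GKTW,IwataNagano}.
We find the cost of beating this ratio on each individual graph.

\begin{theorem}\label{thm: submodular}
Let $\C$ be any graph and let $\epsilon\in(0,1]$.
\begin{description}
\item{(a)} Given an integer $\nu\ge\max\{1,\im(\C)\}$, $\SubIS$ on $\C$ can be approximated with ratio $1+\epsilon$,
with probability at least $2/3$, in time $2^{O(\nu\log^2(2/\epsilon))}\,N^{O(1)}$.
\item{(b)} Every randomized algorithm that approximates $\SubIS$ on $\C$ with ratio $2-\epsilon$, with probability at
least $2/3$, makes at least $\frac23 e^{\epsilon^2\im(\C)/8}-1$ queries in the worst case.
\end{description}
\end{theorem}

So for every fixed ratio strictly between $1$ and $2$, the query complexity is $2^{\Theta(\im(\C))}$, up to polynomial factors.

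Theorem~\ref{thm: submodular}(a) is proved in Section~\ref{sec: submodular}, Theorem~\ref{thm: multicut} in
Section~\ref{sec: multicuts}, and the remaining statements in Section~\ref{sec: lower bounds}.

\myparagraph{Other related work.}
The closest earlier result is by Chekuri and Madan~\cite{ChekuriMadan}, who gave a $2$-approximation for min-sum multicut
in arbitrary graphs with running time $N^{O(\nu)}$. They list all maximal independent sets of $\C$ and use them as labels in
uniform metric labeling. On trees this already gives the min-sum algorithm in Theorem~\ref{thm: classification}(b).
The list can have $N^{\Omega(\nu)}$ members, so this approach cannot give Theorem~\ref{thm: multicut}.
We do not know whether their guarantee for arbitrary graphs can be achieved in time $2^{O(\nu)}N^{O(1)}$.
For ordinary unweighted $\VC$, an approximation scheme that is fixed-parameter in $\nu$ follows from the work of
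Dvo\v{r}\'ak and Pek\'arek~\cite{DvorakPekarek} on the induced odd cycle packing number.

If every component must contain a terminal and $G$ is arbitrary, the min-max problem appears to be much harder.
It is NP-hard when $\C$ is a triangle~\cite{KolmanTiwary}, and the ratio currently known when $\C$ is a clique is
$\tilde O(\sqrt{|\Gamma|})$~\cite{ACKT}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec: preliminaries}

Edge weights are non-negative integers, and $\Gamma\neq\emptyset$. In $\SubIS$, the values of $f$ are integers, and $N$
accounts for their bit length. For a function $m$ on a set, we write $m(S)=\sum_{v\in S}m(v)$.
By $N_\C(v)$ we denote the set of neighbors of $v$ in $\C$; it is empty if $v$ is not a terminal.

For $X\subseteq V$, let $\partial X$ be the set of edges of $G$ with one endpoint in $X$ and the other outside.
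The set $X$ is \emph{conflict-free} if $X\cap\Gamma$ is independent in $\C$.
Following~\cite{ACKMT}, a \emph{local cut for $v$} is a connected conflict-free set $X$ that contains $v$,
and its cost is $\omega(\partial X)$.
Trees are rooted, $T_v$ is the subtree of $T$ rooted at $v$, and $\omega_v$ is the weight of the edge from $v$ to its parent.
For the root $r$ we set $\omega_r=0$.

A function $g$ is \emph{submodular} if $g(A\cap B)+g(A\cup B)\le g(A)+g(B)$ for all $A,B$.
We use three known facts.
\begin{description}
\item{(F1)} A submodular function can be minimized in polynomial time. For a linear program with a polynomial-time
separation oracle, one can compute in polynomial time an optimal vertex and an optimal dual solution of
polynomial support~\cite{GLS}.
\item{(F2)} If $g$ is submodular, $S$ is a random set, and $x_v=\Pr[v\in S]$, then
$\int_0^1 g(\{v: x_v>\theta\})\,d\theta\le \mathbb{E}[g(S)]$~\cite{Lovasz}.
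\item{(F3)} If $\im(\C)\le\nu$ and $\nu\ge1$, then $\C$ has $|\Gamma|^{O(\nu)}$ maximal independent sets~\cite{BalasYu,Alekseev}.
They can be listed in polynomial time per set~\cite{Tsukiyama}.
\end{description}

\myparagraph{Split complexity.}
This paragraph serves only to compare our parameter with that of~\cite{ACKMT}.
A \emph{generalized type graph} for $\C$ assigns to each terminal a set of vertices (\emph{types}) of an auxiliary graph,
so that two terminals conflict exactly when they have adjacent types. The union of the type sets over an independent
set of terminals is a \emph{state}, and the split complexity is at least the number of states.

\begin{observation}\label{obs: split}
Every generalized type graph for $\C$ has split complexity at least $2^{\im(\C)}$. There are graphs $\C$ with $\im(\C)=1$
for which every generalized type graph has split complexity at least $2^{|\Gamma|/2}$.
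\end{observation}

\begin{proof}
Suppose that $s_1,\dots,s_k$ are independent and that $s_it_j\in\F$ exactly when $i=j$. For $I\subseteq[k]$, the terminal $t_j$
has a type adjacent to the state of $\{s_i:i\in I\}$ exactly when $j\in I$. So there are at least $2^k$ states.
This applies to any induced matching. It also applies to a clique $t_1,\dots,t_k$ with a pendant vertex $s_i$ at each $t_i$,
and in that graph $\im=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algorithm for $\SubIS$}
\label{sec: submodular}

In this section we prove Theorem~\ref{thm: submodular}(a).

\myitparagraph{Intuitions.}
Consider first unweighted $\VC$. By the theorem of Nemhauser and Trotter~\cite{NemhauserTrotter}, we may assume that the graph has a
fractional perfect matching. If it has no large induced matching, many vertices must have high degree.
If a noticeable share of them belongs to the optimal independent set, we can guess one and delete its many neighbors,
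as in the container method of Kleitman and Winston~\cite{KleitmanWinston}. Otherwise we can afford to delete all
high-degree vertices.

For submodular functions two things go wrong. There is no given measure on the vertices, and deleting even one vertex
of the optimal set can increase the optimum arbitrarily. We deal with the first problem by taking the measure from
the dual of a linear program, recomputed in each round. We deal with the second by \emph{penalizing} the high-degree vertices
instead of deleting them. The penalty of a vertex equals its measure. This is enough to cancel whatever could be gained from the vertex,
yet it costs the optimum little.

\subsection{Computing the Measure}

The next lemma is a submodular form of the Nemhauser--Trotter theorem. Half-integrality and persistence for such
relaxations are known; see~\cite{IwataNagano,Kolmogorov}. We include a proof because we also need the dual information in~(c).

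\begin{lemma}\label{lem: reduce}
Let $Z\subseteq\Gamma$ and let $g$ be a submodular function on $2^Z$. In polynomial time we can compute disjoint sets
$I,Z'\subseteq Z$ and weights $y_e\ge0$ on the edges of $\C[Z']$ such that, with $m(v)=\sum_{e\ni v}y_e$:
\begin{description}
\item{(a)} $I$ is independent and has no neighbors in $Z'$;
\item{(b)} $g(I\cup(S\cap Z'))\le g(S)$ for every independent set $S\subseteq Z$;
\item{(c)} $g(I\cup S)\ge g(I)-m(S)$ for every $S\subseteq Z'$, with equality for $S=Z'$.
\end{description}
\end{lemma}

\begin{proof}
Take a variable $y_e\ge 0$ for each edge of $\C[Z]$, let $m(v)=\sum_{e\ni v}y_e$, and consider the linear program
\[
 \text{maximize } z-\sum_e y_e \qquad\text{subject to}\qquad z\le g(S)+m(S)\quad\forall S\subseteq Z .
\]
Its dual asks for a random set $S\subseteq Z$ that minimizes $\mathbb{E}[g(S)]$, subject to $x_u+x_v\le1$ for each edge $uv$ of $\C[Z]$,
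where $x_v=\Pr[v\in S]$. By~(F1) we can solve both programs.

Let $h(S)=g(S)+m(S)$, which is submodular. By complementary slackness, the optimal random set is always a minimizer of $h$,
and $y_{uv}>0$ implies $x_u+x_v=1$. Define
\[
 I=\{v: x_v>\tfrac12\},\qquad X=\{v: x_v\ge\tfrac12\},\qquad Z'=X\setminus I .
\]
Each of $I$ and $X$ equals $\{v:x_v>\theta\}$ for all $\theta$ in some interval of positive length. So by~(F2), both minimize $h$.
Every edge with $y_e>0$ either lies inside $Z'$ or joins $I$ to $Z\setminus X$.
In particular, restricting $y$ to $\C[Z']$ does not change $m$ on $Z'$. This restriction is our output.

Property~(a) follows from the constraints $x_u+x_v\le1$.
Property~(c) restates that $h(I\cup S)\ge h(I)=h(X)$.

To prove~(b), let $S$ be independent and let $S'=I\cup(S\cap X)=I\cup(S\cap Z')$.
By submodularity, taking the intersection or the union with a minimizer of $h$ does not increase $h$.
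Hence $h(S')\le h(S\cap X)\le h(S)$.
An edge inside $Z'$ has equally many endpoints in $S$ and in $S'$. An edge between $I$ and $Z\setminus X$ has exactly one
endpoint in $S'$ and at most one in $S$. Hence $m(S')\ge m(S)$, and so $g(S')\le g(S)$.
\end{proof}

The following lemma is the only place where the algorithm uses the bound on induced matchings.

\begin{lemma}\label{lem: heavy}
Let $y\ge0$ be weights on the edges of $\C[Z]$, let $m(v)=\sum_{e\ni v}y_e$, and suppose that $M=m(Z)>0$.
If $\nu\ge\max\{1,\im(\C)\}$, then the set of \emph{heavy} vertices
\[
 H=\Big\{v\in Z \;:\; m(N_\C(v)\cap Z)\ge \frac{M}{8\nu}\Big\}
\]
satisfies $m(H)\ge M/4$.
\end{lemma}

\begin{proof}
Suppose that $m(H)<M/4$. The edges have total weight $M/2$, so those with no endpoint in $H$ have total weight more than $M/4$.
Repeatedly pick one such edge $uv$ and discard all edges with an endpoint in $N_\C(u)\cup N_\C(v)$, including $uv$ itself.
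Each step discards weight less than $M/(4\nu)$, so we can make $\nu+1$ steps.
The picked edges form an induced matching, a contradiction.
\end{proof}

\subsection{Main Algorithm}

The algorithm maintains a set $P$ of \emph{chosen} vertices, a set $Z$ of \emph{undecided} vertices, and \emph{penalties}
$p\colon\Gamma\to\mathbb{R}_{\ge0}$. They define the submodular function
\[
 g(S)=f(P\cup S)+p(P\cup S),\qquad S\subseteq Z .
\]
The operation \textsc{Reduce} applies Lemma~\ref{lem: reduce} to $g$, sets $P\gets P\cup I$ and $Z\gets Z'$, and records the
measure $m$ and its total $M=m(Z)$. Algorithm~\ref{alg: main} describes one trial.

\begin{algorithm}[t]
\caption{One trial of the approximation scheme for $\SubIS$.}\label{alg: main}
\begin{algorithmic}[1]
\State $P\gets\emptyset$, $Z\gets\Gamma$, $p\gets0$
\State \textsc{Reduce}\label{line: first}
\For{$R=\lceil 8\nu\ln(2/\epsilon)\rceil$ rounds, stopping early if $M=0$}
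  \State let $H$ be the set of heavy vertices from Lemma~\ref{lem: heavy}
  \If{a fair coin shows heads}
     \State $p(v)\gets p(v)+m(v)$ for all $v\in H$ \Comment{penalty step}
  \Else
     \State draw $v\in H$ with probability $m(v)/m(H)$, and set $Z\gets Z\setminus N_\C(v)$ \Comment{guess step}
  \EndIf
  \State \textsc{Reduce}
\EndFor
\State \Return $P$
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem: reduce}(a), the set $P$ is always independent and has no neighbors in $Z$. So the output is feasible.

\myparagraph{Analysis.}
Let $\opt$ be the optimum of the input instance. We track two quantities:
\[
 \val=\min\{g(S): S\subseteq Z\text{ independent}\},\qquad\quad \gap=g(\emptyset)-\min_{S\subseteq Z}g(S).
\]
The second minimum ignores the conflicts. Initially $\val=\opt$.

\begin{lemma}\label{lem: after reduce}
\textnormal{\textsc{Reduce}} increases neither $\val$ nor $\gap$. Immediately after it,
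\[
 \gap=M,\qquad g(\emptyset)\le\val+M/2,\qquad M\le 2\,\val .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: reduce}(b), $\val$ does not increase. Taking $S=\emptyset$ there shows that $g(\emptyset)$ does not increase.
The minimum in the definition of $\gap$ is now over a subfamily of the earlier sets, so it does not decrease.
Thus $\gap$ does not increase.

For the new function $g$, Lemma~\ref{lem: reduce}(c) says that
\begin{equation}\label{eq: modular bound}
 g(S)\ge g(\emptyset)-m(S)\quad\text{for all }S\subseteq Z,\qquad\text{and}\qquad g(Z)=g(\emptyset)-M .
\end{equation}
So $\gap=M$. An independent set $S$ contains at most one endpoint of each edge, so $m(S)\le M/2$, which gives
$\val\ge g(\emptyset)-M/2$. Finally, $g(Z)\ge0$ implies $g(\emptyset)\ge M$, and therefore $\val\ge M/2$.
\end{proof}

Every round makes progress, whatever the random choices are.

\begin{lemma}\label{lem: progress}
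A round with a penalty step multiplies $M$ by at most $3/4$.
A round with a guess step multiplies $M$ by at most $1-1/(8\nu)$.
\end{lemma}

\begin{proof}
Neither step changes $g(\emptyset)$. After a penalty step, (\ref{eq: modular bound}) gives
$g(S)\ge g(\emptyset)-m(S\setminus H)$ for all $S\subseteq Z$. Hence $\gap\le M-m(H)\le 3M/4$, by Lemma~\ref{lem: heavy}.
A guess step removes from $Z$ a set of measure at least $M/(8\nu)$, so afterwards (\ref{eq: modular bound}) gives
$\gap\le M-M/(8\nu)$. In both cases, by Lemma~\ref{lem: after reduce}, the next value of $M$ is at most this gap.
\end{proof}

\begin{lemma}\label{lem: success}
With probability at least $(\epsilon/32)^R$, Algorithm~\ref{alg: main} returns a set $P$ with $f(P)\le(1+\epsilon)\opt$.
\end{lemma}

\begin{proof}
Let $\delta=\epsilon/16$. At the start of a round, fix an independent set $S^*\subseteq Z$ with $g(S^*)=\val$.
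Call the round \emph{good} if one of the following happens:
\begin{description}
\item{(i)} $m(S^*\cap H)<\delta M$ and the algorithm makes a penalty step;
\item{(ii)} $m(S^*\cap H)\ge\delta M$ and the algorithm makes a guess step with $v\in S^*$.
\end{description}
Conditioned on the past, the round is good with probability at least $\delta/2=\epsilon/32$.
Assume from now on that all rounds are good.

In case~(ii), $S^*$ is disjoint from $N_\C(v)$, so $\val$ does not increase.
In case~(i), $\val$ increases by at most $m(S^*\cap H)<\delta M$.

Let $M_0$ be the value of $M$ after Line~\ref{line: first}. By Lemma~\ref{lem: after reduce}, $M_0\le2\,\opt$.
By Lemma~\ref{lem: progress}, the values of $M$ at the penalty steps add up to at most $\sum_{j\ge0}(3/4)^jM_0=4M_0$.
So at the end of the trial
\[
 \val\le\opt+4\delta M_0\le(1+\epsilon/2)\,\opt
 \qquad\text{and}\qquad
 M\le e^{-R/(8\nu)}M_0\le\epsilon\,\opt .
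\]
The penalties are non-negative, so $f(P)\le g(\emptyset)\le\val+M/2\le(1+\epsilon)\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: submodular}(a)]
Run $\lceil2(32/\epsilon)^R\rceil=2^{O(\nu\log^2(2/\epsilon))}$ independent trials and return the best result.
By Lemma~\ref{lem: success}, all of them fail with probability at most $e^{-2}$.

Each trial takes time polynomial in $N$ and $R$, provided that the penalties have polynomial bit length.
They are bounded by $4M_0$. The linear program in Lemma~\ref{lem: reduce} has integer coefficients of absolute value at most $2$,
with $g$ appearing only on the right-hand side. As we use a vertex solution, each round multiplies the common denominator
of the penalties by at most $2^{|\Gamma|^{O(1)}}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algorithms for Multicuts}
\label{sec: multicuts}

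In this section we prove Theorem~\ref{thm: multicut}. We first compute local cuts in arbitrary graphs, and then reduce
each of the three problems to local cuts.

\subsection{Computing Local Cuts}

\begin{lemma}\label{lem: local}
Let $G$ be any graph, let $v\in V$, and let $\nu\ge\max\{1,\im(\C)\}$.
\begin{description}
\item{(a)} A $(1+\epsilon)$-approximate local cut for $v$ can be computed, with probability at least $1-2^{-N}$, in time
$2^{O(\nu\log^2(2/\epsilon))}N^{O(1)}$.
\item{(b)} An optimal local cut for $v$ can be computed in time $N^{O(\nu)}$.
\end{description}
\end{lemma}

\begin{proof}
We can ignore connectivity, because replacing a set by its connected component containing $v$ only removes boundary edges.

For~(a), let $U=V\setminus(\{v\}\cup N_\C(v))$, and regard $\C$ as a graph on $U$ in which the non-terminals are isolated.
The conflict-free sets containing $v$ are exactly the sets $S\cup\{v\}$ with $S\subseteq U$ independent.
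The function $f(S)=\omega(\partial(S\cup\{v\}))$ is non-negative and submodular.
Apply Theorem~\ref{thm: submodular}(a) $N$ times and keep the best result.

For~(b), the terminals of a conflict-free set lie in some maximal independent set $I$ of $\C$. List all such $I$ using~(F3).
For each $I$ with $v\notin\Gamma\setminus I$, compute a minimum cut separating $v$ from $\Gamma\setminus I$, and keep the cheapest.
\end{proof}

\subsection{Min-Sum Cost}

\myitparagraph{Intuitions.}
An optimal multicut of $T_v$ consists of a local cut for $v$ and optimal multicuts of the subtrees that hang from it.
This gives a recurrence, but with approximate local cuts its errors multiply along the depth of the tree.
To prevent this, we detach a subtree whenever its parent edge is cheap compared to the cost inside it.
A similar step appears in~\cite{CFR} for unweighted graphs of bounded degree.
Each remaining edge is then heavy enough to pay for the error made on the subtree below it.

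\begin{lemma}\label{lem: sum}
For $\delta\in(0,\frac14]$, a $(1+4\delta)$-approximate solution of $\SumTree$ can be computed in polynomial time from $|V|$ local
cuts, each $(1+\delta^2)$-approximate. With optimal local cuts we can compute an optimal solution.
\end{lemma}

\begin{proof}
We represent a multicut by its set of cut edges. We process the vertices bottom-up and maintain a set $D$ of
\emph{detached} edges, initially empty. When we reach $v$, let $T'_v$ be the component of $v$ in $T_v-D$.
We compute a multicut $F_v$ of $T'_v$, for the conflicts inside $T'_v$, and denote its cost by $a_v$.

To do so, give the parent edge of each vertex $u\ne v$ of $T'_v$ the weight $\omega_u+a_u$, and compute a local cut $X$
for $v$ in $T'_v$ under these weights. Let $B(X)$ be the set of vertices of $T'_v$ that are outside $X$ and have their parent in $X$.
The set $F_v$ consists of the parent edges of all $u\in B(X)$, together with the sets $F_u$ for $u\in B(X)$.
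It is a multicut of $T'_v$, and $a_v=\sum_{u\in B(X)}(\omega_u+a_u)$.
Then, if $v$ is not the root and $\omega_v\le\delta a_v$, we add the parent edge of $v$ to $D$.

The output is the union of $D$ and the sets $F_v$, over the top vertices $v$ of the components of $T-D$.

Let $o_v$ be the optimum for $T'_v$ and let $\kappa=1+\delta+\delta^2$. We show by induction that $a_v\le\kappa\,o_v$.
Let $X^*$ be the component of $v$ in an optimal multicut of $T'_v$. Then $o_v\ge\sum_{u\in B(X^*)}(\omega_u+o_u)$.
The parent edge of each $u\in B(X^*)$ was not detached, so $\delta^2a_u\le\delta\omega_u$. Therefore
\begin{align*}
 a_v\;\le\;(1+\delta^2)\sum_{u\in B(X^*)}(\omega_u+a_u)
 \;&\le\;\sum_{u\in B(X^*)}\big((1+\delta+\delta^2)\,\omega_u+a_u\big)\\
 \;&\le\;\kappa\sum_{u\in B(X^*)}(\omega_u+o_u)\;\le\;\kappa\,o_v .
\end{align*}

The components of $T-D$ are disjoint, so their optima add up to at most the optimum of $T$.
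The detached edge above a top vertex $v$ costs at most $\delta a_v$. Hence the ratio is at most $(1+\delta)\kappa\le1+4\delta$.

With optimal local cuts we detach no edges, and the same induction gives $a_v=o_v$.
\end{proof}

\subsection{Min-Max Cost}

The reduction for trees is due to Atalig et al.~\cite{ACKMT}. We give a short proof for completeness.

\begin{lemma}\label{lem: max tree}
For $\rho\ge1$, a $\rho$-approximate solution of $\MaxTree$ can be computed in polynomial time from polynomially many
$\rho$-approximate local cuts.
\end{lemma}

\begin{proof}
Fix an integer $L\ge0$. We process the vertices bottom-up and mark some of them. Call a set $X$ \emph{admissible for $v$}
if it is a local cut for $v$ inside $T_v$, it contains a terminal, and every edge leaving $X$ downward ends at a marked vertex.
We mark $v$, and store $X$, if we find an admissible $X$ with $\omega(\partial X)\le\rho L$.
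Here $\partial X$ includes the parent edge of $v$.

To search for $X$, try each terminal $t$ of $T_v$. Assign the weight $\lfloor\rho L\rfloor+1$ to the edges on the path from $v$ to $t$ and to the
edges of $T_v$ whose lower endpoint is unmarked. Then compute a local cut $Y$ for $v$ in $T_v$.

Suppose that some admissible set $X$ has $\omega(\partial X)\le L$, and let $t$ be a terminal in $X$.
No modified edge leaves $X$, so the modified cost of $Y$ is at most $\rho(L-\omega_v)$.
Then no modified edge leaves $Y$ either. So $Y$ is admissible and $\omega(\partial Y)\le\rho L$, and $v$ gets marked.

It follows by induction that if the optimum is at most $L$, then the top vertex of each optimal component is marked,
and in particular so is the root. Conversely, if the root is marked, then following the stored sets downward gives a solution
of cost at most $\rho L$. By binary search, find $L\le\omega(E)$ such that the root is marked for $L$, and either $L=0$ or the root is not marked
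for $L-1$. This $L$ is at most the optimum.
\end{proof}

For arbitrary graphs we use a standard uncrossing argument; see~\cite{SvitkinaTardos,KMZ}.

\begin{lemma}\label{lem: max graph}
For $\rho\ge1$, a $\rho$-approximate solution of $\MaxGraph$ can be computed in polynomial time from $|V|$ local cuts, each
$\rho$-approximate.
\end{lemma}

\begin{proof}
Compute a local cut for each vertex $v$. The optimal component containing $v$ is a local cut for $v$, so each
computed set costs at most $\rho$ times the optimum.

While two sets $A,B$ intersect, use the inequality
$\omega(\partial(A\setminus B))+\omega(\partial(B\setminus A))\le\omega(\partial A)+\omega(\partial B)$.
It allows us to replace $A$ by $A\setminus B$, or $B$ by $B\setminus A$, without increasing the cost of the replaced set.
The sets remain conflict-free and still cover $V$, while their total size decreases.
After at most $|V|^2$ steps they are disjoint. Finally, split each set into its connected components.
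\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: multicut}]
Combine Lemma~\ref{lem: local}(a) with Lemma~\ref{lem: sum} for $\delta=\epsilon/4$, and with Lemmas~\ref{lem: max tree}
and~\ref{lem: max graph} for $\rho=1+\epsilon$. Using precision $\epsilon^2/16$ in place of $\epsilon$ changes the exponent only by a
constant factor. There are polynomially many calls, each failing with exponentially small probability, so a union bound
completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower Bounds and the Classification}
\label{sec: lower bounds}

In this section we prove Theorems~\ref{thm: submodular}(b) and~\ref{thm: classification}. Both proofs place a known hard
instance on an induced matching of $\C$ and make the rest of $\C$ irrelevant.

\myparagraph{Query complexity.}
The functions below are those of Goel et al.~\cite{GKTW}.

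\begin{proof}[Proof of Theorem~\ref{thm: submodular}(b)]
Let $\nu=\im(\C)\ge1$ and $\delta=\epsilon/2$. Let $A$ be the set of endpoints of an induced matching of size $\nu$, and let $Q\subseteq A$
contain one random endpoint of each of its edges, chosen uniformly and independently. For $S\subseteq\Gamma$, write $K=A\setminus S$ and define
\[
 f_0(S)=\min\{\nu,|K|\},\qquad
 f_Q(S)=\min\Big\{\nu,\;|K\setminus Q|+\min\big\{|K\cap Q|,\tfrac{1+\delta}{2}\nu\big\}\Big\}.
\]
Both are truncations of monotone submodular functions of $K$, so they are submodular in $K$ and hence in $S$.
The set $A\setminus Q$ is independent and has $f_Q$-value $\frac{1+\delta}{2}\nu$.
So a $(2-\epsilon)$-approximate solution for $f_Q$ has value less than $\nu$. On the other hand, every independent set has $f_0$-value $\nu$.

Fix $S$. If $f_Q(S)\ne f_0(S)$, then $|K\cap Q|>\frac{1+\delta}{2}\nu$ and $|K\setminus Q|<\frac{1-\delta}{2}\nu$, and so
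$|K\cap Q|-|K\setminus Q|>\delta\nu$. This difference is a sum of at most $\nu$ independent random signs.
By Hoeffding's inequality, the event has probability at most $e^{-\delta^2\nu/2}$.

Consider an algorithm that makes at most $q$ queries, and fix its random bits. Its run on $f_0$ involves at most $q+1$ sets,
namely the queries and the output. If $f_Q$ agrees with $f_0$ on all of them, then the run on $f_Q$ is the same, and it fails.
So the success probability for a random $Q$ is at most $(q+1)e^{-\epsilon^2\nu/8}$, which gives the bound.
\end{proof}

\myparagraph{Hard multicut instances.}
The next lemma adapts the reduction from $\VC$ in~\cite{GVY}. Let $\vc(J)$ be the size of a minimum vertex cover of a graph $J$.

\begin{lemma}\label{lem: hardness}
Let $J$ be a graph with $k\ge1$ edges and no isolated vertices. Given $\C$ and an induced matching $s_1t_1,\dots,s_kt_k$ in $\C$,
we can construct in polynomial time a weighted tree with conflict graph $\C$ for which all three problems have optimum $\vc(J)$.
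Every solution yields a vertex cover of $J$ whose size is at most the cost of the solution.
\end{lemma}

\begin{proof}
The root $r$ has a child $x_a$ for each vertex $a$ of $J$. For the $i$-th edge $ab$ of $J$, attach $s_i$ to $x_a$ and $t_i$ to $x_b$.
All these edges have weight $1$. Attach every other terminal to $r$ by an edge of weight $0$.

Let $K$ be a minimum vertex cover of $J$. It is non-empty, and it omits some vertex of $J$. Cut all edges of weight $0$ and the edges $rx_a$ for $a\in K$.
Every component contains a terminal, and is conflict-free because the matching is induced.
The component of $r$ has boundary weight $|K|$, and every other component has boundary weight at most $1$.
So both the min-sum cost and the min-max cost equal $|K|$.

Conversely, let $X$ be the component of $r$ in any solution, and let $K$ be the set of vertices $a$ such that $\partial X$ contains an edge
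incident to $x_a$. If the $i$-th edge of $J$ had no endpoint in $K$, then $X$ would contain both $s_i$ and $t_i$.
So $K$ is a vertex cover. Also $|K|\le\omega(\partial X)$, which is at most the cost of the solution under either objective.
\end{proof}

By \emph{non-uniform Gap-ETH} (cf.~\cite{Dinur,ManurangsiRaghavendra}) we mean the following hypothesis.
There is $\gamma>0$ such that, for every sufficiently large $k$, no circuit of size $2^{\gamma k}$ distinguishes satisfiable
3-CNF formulas with $k$ clauses from those in which every assignment violates at least $\gamma k$ clauses.
The reductions of Papadimitriou and Yannakakis~\cite{PY} from \textsc{Max3Sat} to $\VC$ have linear size and preserve constant gaps.
So the hypothesis implies:
\begin{description}
\item{$(\ast)$} There is $c>0$ such that, for every sufficiently large $k$, no circuit of size $2^{ck}$ approximates $\vc(J)$ with
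ratio $1+c$ on all graphs $J$ with at most $k$ edges.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm: classification}]
(a) If $\im(\C)=O(\log|\Gamma|)$ on $\HH$, the running time in Theorem~\ref{thm: multicut} is polynomial for every fixed $\epsilon$.

Otherwise, $\HH$ contains graphs $\C_j=(\Gamma_j,\F_j)$ with $k_j=\im(\C_j)\to\infty$ and $|\Gamma_j|=2^{o(k_j)}$.
Suppose that there is an approximation scheme for $\HH$. Hard-wire $\C_j$ and a largest induced matching of $\C_j$ into the
reduction of Lemma~\ref{lem: hardness}, and run the scheme with $\epsilon=c$.
This gives a randomized circuit of size $|\Gamma_j|^{O(1)}=2^{o(k_j)}$ that approximates $\vc(J)$ with ratio $1+c$ on graphs with at most $k_j$ edges.
There are $2^{O(k_j\log k_j)}$ such inputs. After taking the best of $k_j^{O(1)}$ repetitions, some fixed choice of the random bits
works for all of them. This contradicts~$(\ast)$.

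(b) If $\im$ is bounded on $\HH$, combine Lemma~\ref{lem: local}(b) with Lemmas~\ref{lem: sum}, \ref{lem: max tree} and~\ref{lem: max graph}.
Otherwise, since $\HH$ is closed under induced subgraphs, it contains the graph formed by $k$ disjoint edges for every $k$.
Then Lemma~\ref{lem: hardness} is an approximation-preserving reduction from $\VC$.
\end{proof}

Finally, approximation is necessary in Theorem~\ref{thm: multicut}. On an unweighted star whose leaves are the terminals,
all three optima equal $\vc(\C)$. If the vertices of $\C$ can be partitioned into $\nu$ cliques, then $\im(\C)\le\nu$, and deciding whether
$\vc(\C)=|\Gamma|-\nu$ is the multicolored independent set problem. Under ETH, that problem cannot be solved in time
$\phi(\nu)N^{o(\nu)}$ for any computable function $\phi$~\cite{Cygan}. So the exponent $O(\nu)$ of the exact algorithms is also optimal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
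\end{document}
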